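\documentclass[a4paper,11pt]{article}
\usepackage[top=30mm,bottom=30mm,left=22mm,right=22mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title{A short proof of the higher order asymptotic expansions for the
convection-diffusion equation in the Fujita-subcritical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kusaba (2024) found higher order asymptotic expansions for the
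convection-diffusion equation with exponent $1+1/n<p<1+2/n$.
We give a short proof of these expansions and of his results on the sharpness of
the remainders. The argument is a single induction on the remainder in a
scale-invariant norm. It needs no previously known expansion, no separate
induction for the profiles, and no weighted estimate of the solution or of the
profiles.
\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%

The subject of this paper is the behavior as $t\to+\infty$ of solutions to
\begin{equation}\tag{P}\label{P}
\begin{cases}
\partial_t u-\Delta u=a\cdot\nabla f(u), & (t,x)\in(0,+\infty)\times\R^n,\\
u(0)=u_0, & x\in\R^n.
\end{cases}
\end{equation}
Here $a\in\R^n\setminus\{0\}$, and $f\in C^1(\R)$ vanishes at $0$ and obeys, for some $p>1$,
\begin{equation}\label{eq:f}
\abs{f(\xi)-f(\eta)}\le C\bigl(\abs{\xi}^{p-1}+\abs{\eta}^{p-1}\bigr)\abs{\xi-\eta},
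\qquad \xi,\eta\in\R.
\end{equation}

We write $\norm{\cdot}_q$ for the norm of $L^q=L^q(\R^n)$, and $L^1_1$ for the
space of $\varphi\in L^1$ with $\abs{x}\varphi\in L^1$. We also set
\begin{gather*}
G_t(x)\coloneqq(4\pi t)^{-\frac n2}e^{-\frac{\abs{x}^2}{4t}},\qquad
e^{t\Delta}\varphi\coloneqq G_t*\varphi,\qquad
\cM_0(\varphi)\coloneqq\int_{\R^n}\varphi\,dx,\\
K_t\coloneqq a\cdot\nabla G_t,\qquad
D[g](t)\coloneqq\int_0^t K_{t-s}*g(s)\,ds .
\end{gather*}

\begin{definition}
For $u_0\in L^1\cap L^\infty$, a global solution to \eqref{P} is a function $u$
which is bounded and continuous from $[0,+\infty)$ to $L^1$ and from
$(0,+\infty)$ to $L^\infty$, and which satisfies
\begin{equation}\tag{I}\label{I}
u(t)=e^{t\Delta}u_0+D[f(u)](t),\qquad t>0.
\end{equation}
\end{definition}

The following result of Escobedo--Zuazua supplies the solution under study.
It is the only result on \eqref{P} that we use without proof.

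\begin{prop}[{\cite[Proposition 1]{EZ}, \cite[Theorems 4.1 and 4.2]{Z20}}]\label{pro:global}
For every $p>1$ and $u_0\in L^1\cap L^\infty$, there is exactly one global
solution $u$ to \eqref{P}, and
\begin{equation}\label{eq:decay}
\sup_{t>0}\bigl(\norm{u(t)}_1+t^{\frac n2}\norm{u(t)}_\infty\bigr)<+\infty.
\end{equation}
\end{prop}

For $p>1+1/n$, Escobedo--Zuazua \cite[Theorem 2]{EZ} also estimated the distance
from $u(t)$ to $\cM_0(u_0)G_t$. Zuazua \cite{Z93} identified the next term, whose
form depends on the position of $p$ relative to the Fujita exponent $1+2/n$.
Duro--Carpio \cite{DC} extended this to variable diffusion, and Fukuda--Sato
\cite{FS} went one term further for $p=1+2/n$. General iteration schemes for
higher order profiles were developed by Ishige--Kawakami \cite{IK} and
Ishige--Kawakami--Kobayashi \cite{IKK}.

In the range $1+1/n<p<1+2/n$, Kusaba \cite{K} constructed a hierarchy of profiles
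which, after finitely many steps, describes $u$ up to the order at which the first
moment of $u_0$ appears. His expansions were recently applied to zero-mass data
by Huang--Kusaba \cite{HK}. The proof in \cite{K} is the only one we know.
It starts from \cite[Theorem 2]{EZ} and runs three inductions: one for the
$L^q$-norms of the profiles, one for the remainders, and one for weighted norms of
differences of profiles. The three expansions are then obtained from
decompositions into five, nine, and five terms. We show that one induction and
one further inequality suffice.

Section \ref{sec:main} states the results and explains the simplifications.
Section \ref{sec:pre} collects elementary estimates, and Section \ref{sec:proofs}
contains the proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Main results}\label{sec:main}
%%%%%%%%%%%%%%%%%%%%%%%%%

From now on $1+1/n<p<1+2/n$, $u_0\in L^1_1\cap L^\infty$, and $u$ is the solution
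from Proposition \ref{pro:global}. Put
\[
\sigma\coloneqq\frac n2(p-1)-\frac12\in\Bigl(0,\frac12\Bigr),\qquad
M\coloneqq\cM_0(u_0),\qquad b\coloneqq\int_{\R^n}y\,u_0(y)\,dy .
\]
For $k\ge1$, the condition $k\sigma<1/2$ means $p<1+\frac{k+1}{kn}$, and
$(k+1)\sigma=1/2$ means $p=1+\frac{k+2}{(k+1)n}$.
The profiles of \cite{K} are $\cA_{0,0}(t)=\cA_0(t)\coloneqq MG_t$ and, for $k\ge1$ and $t>1$,
\[
\cA_{0,k}(t)\coloneqq\cA_0(t)+\int_0^1K_{t-s}*f(\cA_0(s))\,ds
+\int_1^tK_{t-s}*f(\cA_{0,k-1}(s))\,ds .
\]
Constants $C$ may depend on $n,p,a,f,u_0,k$, but not on $q$ or on the time and
space variables.

The six theorems below are those of \cite{K} and carry the same numbers.
To compare the formulas, use
$\partial_jG_t(x)=-\frac{x_j}{2t}G_t(x)$. The first three give the expansions.

\begin{thm}\label{th:1}
Let $k\ge0$ be an integer with $k\sigma<1/2$. For all $q\in[1,+\infty]$ and $t>1$,
\[
t^{\frac n2(1-\frac1q)}\norm{u(t)-\cA_{0,k}(t)}_q\le C\rho_k(t),\qquad
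\rho_k(t)\coloneqq
\begin{cases}
t^{-(k+1)\sigma} & \text{if } (k+1)\sigma<\frac12,\\
t^{-\frac12}\log(2+t) & \text{if } (k+1)\sigma=\frac12,\\
t^{-\frac12} & \text{if } (k+1)\sigma>\frac12.
\end{cases}
\]
\end{thm}

\begin{thm}\label{th:2}
Let $k\ge1$ be an integer with $(k+1)\sigma=1/2$. For all $q\in[1,+\infty]$ and $t>1$,
\[
t^{\frac n2(1-\frac1q)}\norm{u(t)-\widetilde\cA_{0,k+1}(t)}_q\le Ct^{-\frac12},
\]
where
\[
\widetilde\cA_{0,k+1}(t)\coloneqq\cA_{0,k}(t)
+\Bigl(\int_1^t\cM_0\bigl(f(\cA_{0,k}(s))-f(\cA_{0,k-1}(s))\bigr)\,ds\Bigr)K_t .
\]
\end{thm}

\begin{thm}\label{th:3}
Let $k\ge1$ be an integer with $k\sigma<1/2<(k+1)\sigma$. For all $q\in[1,+\infty]$,
\[
\lim_{t\to+\infty}t^{\frac n2(1-\frac1q)+\frac12}\norm{u(t)-\cA_{1,k}(t)}_q=0,
\]
where $\cA_{1,k}(t)\coloneqq\cA_{0,k}(t)+\beta_k\cdot\nabla G_t$,
$\beta_k\coloneqq\cM_0(\psi_{0,k})a-b$, and
\[
\psi_{0,k}\coloneqq\int_0^1\bigl(f(u(s))-f(\cA_0(s))\bigr)\,ds
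+\int_1^{+\infty}\bigl(f(u(s))-f(\cA_{0,k-1}(s))\bigr)\,ds .
\]
\end{thm}

The other three concern the sharpness of Theorem \ref{th:1}. We call $f$
homogeneous if $f(\lambda\xi)=\lambda^pf(\xi)$ for $\lambda>0$ and $\xi\in\R$.
This includes $f(\xi)=\abs{\xi}^{p-1}\xi$ and all nonlinearities allowed in
\cite[Remark 2.9]{K}.

\begin{thm}\label{th:4}
In the setting of Theorem \ref{th:3}, for all $q\in[1,+\infty]$,
\[
\lim_{t\to+\infty}t^{\frac n2(1-\frac1q)+\frac12}\norm{u(t)-\cA_{0,k}(t)}_q
=\norm{\beta_k\cdot\nabla G_1}_q .
\]
The limit is positive if $\beta_k\ne0$.
\end{thm}

\begin{thm}\label{th:5}
Let $f$ be homogeneous and $p<1+3/(2n)$, that is, $\sigma<1/4$. For all $q\in[1,+\infty]$,
\[
\lim_{t\to+\infty}t^{\frac n2(1-\frac1q)+2\sigma}\norm{u(t)-\cA_{0,1}(t)}_q
=\norm{\cR^*_{0,2}}_q,
\]
where
\[
\cR^*_{0,2}\coloneqq f(M)f'(M)\int_0^1K_{1-s}*
\Bigl(G_s^{p-1}\int_0^sK_{s-\tau}*G_\tau^p\,d\tau\Bigr)\,ds .
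\]
The limit is positive if $f(M)f'(M)\ne0$.
\end{thm}

\begin{thm}\label{th:6}
Let $f$ be homogeneous and $p=1+3/(2n)$, that is, $\sigma=1/4$. For all $q\in[1,+\infty]$ and $t>1$,
\[
t^{\frac n2(1-\frac1q)}\norm{u(t)-\cA_{0,1}(t)}_q\le Ct^{-\frac12}.
\]
\end{thm}

Like \cite{K}, we compare \eqref{I} with the recursion for the profiles.
Three observations remove most of the work.

First, the induction closes on the remainder alone. The Lipschitz constant of $f$
between $u$ and a profile is controlled by $u$ and the remainder, so the separate
induction for the profiles \cite[Lemma 4.1]{K} is unnecessary. If the profiles are
frozen on $(0,1]$ and the induction starts from the profile $0$, its base case is
just \eqref{eq:decay}. The estimate of \cite[Theorem 2]{EZ} in our range of $p$
is then the case $k=0$ of the conclusion.

Second, the norms $\norm{\varphi}_1+t^{n/2}\norm{\varphi}_\infty$ are
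submultiplicative under convolution, with the times adding. This turns the
inductive step into one scalar integral. Theorems \ref{th:2} and \ref{th:3} then
follow from a common inequality, Lemma \ref{lem:common}.

Third, the spatial localization needed for Theorem \ref{th:2} is already present
in the Lipschitz constant of $f$, which is a Gaussian up to a faster decaying
error. This replaces the weighted semigroup estimate and the weighted induction
\cite[Lemmas 3.2 and 4.3]{K}.

The other ingredients are known. Time-weighted norms are standard; see Kato
\cite{Kato} and, in this context, \cite{IK,IKK}. The Taylor expansion of
$e^{t\Delta}u_0$ is that of Duoandikoetxea--Zuazua \cite{DZ}, and replacing the
kernel of the Duhamel term by $K_t$ goes back to \cite{Z93}. The linearization,
sign, and parity arguments in Section \ref{sec:56} are adapted from \cite{K}.

%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec:pre}
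%%%%%%%%%%%%%%%%%%%%%%%%%

For $t>0$ define
\[
\norm{\varphi}_{(t)}\coloneqq\norm{\varphi}_1+t^{\frac n2}\norm{\varphi}_\infty,
\qquad
(\delta_t\varphi)(x)\coloneqq t^{-\frac n2}\varphi(x/\sqrt t).
\]
By H\"older's inequality,
$t^{\frac n2(1-\frac1q)}\norm{\varphi}_q\le\norm{\varphi}_{(t)}$ for every
$q\in[1,+\infty]$, so it suffices to estimate remainders in $\norm{\cdot}_{(t)}$.
This norm is translation invariant, and
$\norm{\delta_t\varphi}_{(t)}=\norm{\varphi}_{(1)}$. Together with
\eqref{eq:decay}, this gives
\begin{equation}\label{eq:basic}
\norm{u(t)}_{(t)}+\norm{G_t}_{(t)}+t^{\frac12}\norm{\nabla G_t}_{(t)}\le C,\qquad t>0.
\end{equation}
Norms are moved inside integrals by Minkowski's inequality without further comment.

\begin{lem}\label{lem:basic}
For $0<s<t$ and $\varphi,\psi\in L^1\cap L^\infty$,
\begin{align}
\norm{K_{t-s}*\varphi}_{(t)}&\le C(t-s)^{-\frac12}\norm{\varphi}_{(s)},\label{eq:K}\\
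\norm{f(\varphi)-f(\psi)}_{(s)}&\le Cs^{-\frac12-\sigma}
\bigl(\norm{\varphi}_{(s)}+\norm{\varphi-\psi}_{(s)}\bigr)^{p-1}
\norm{\varphi-\psi}_{(s)},\label{eq:N}\\
\norm{e^{t\Delta}u_0-\cA_0(t)}_{(t)}&\le Ct^{-\frac12}.\label{eq:L}
\end{align}
\end{lem}

\begin{proof}
Since $(r+s)^{n/2}\le2^{n/2}(r^{n/2}+s^{n/2})$ for $r,s>0$, Young's inequality gives
\[
2^{-\frac n2}\norm{\psi*\varphi}_{(r+s)}
\le\norm{\psi}_1\norm{\varphi}_1+r^{\frac n2}\norm{\psi}_\infty\norm{\varphi}_1
+s^{\frac n2}\norm{\psi}_1\norm{\varphi}_\infty
\le\norm{\psi}_{(r)}\norm{\varphi}_{(s)} .
\]
Taking $r=t-s$ and $\psi=K_r$ proves \eqref{eq:K}. Next, \eqref{eq:f} and
$\abs{\eta}\le\abs{\xi}+\abs{\xi-\eta}$ imply
\begin{equation}\label{eq:f2}
\abs{f(\xi)-f(\eta)}\le C\bigl(\abs{\xi}+\abs{\xi-\eta}\bigr)^{p-1}\abs{\xi-\eta}.
\end{equation}
This yields \eqref{eq:N}, because
$\norm{\cdot}_\infty\le s^{-n/2}\norm{\cdot}_{(s)}$ and
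$\frac n2(p-1)=\frac12+\sigma$. Finally, \eqref{eq:L} follows from
\eqref{eq:basic}, $u_0\in L^1_1$, and
\begin{equation}\label{eq:taylor}
e^{t\Delta}u_0-\cA_0(t)
=-\int_{\R^n}\int_0^1y\cdot\nabla G_t(\cdot-\theta y)\,u_0(y)\,d\theta\,dy .
\end{equation}
\end{proof}

The next lemma is not needed for Theorem \ref{th:1}.

\begin{lem}\label{lem:shift}
Let $\omega_t(s,y)\coloneqq\min\{1,(\sqrt s+\abs{y})/\sqrt t\}$.
For $t>0$, $0\le s\le t/2$, and $y\in\R^n$,
\[
\norm{\nabla G_{t-s}(\cdot-y)-\nabla G_t}_{(t)}\le Ct^{-\frac12}\omega_t(s,y).
\]
\end{lem}

\begin{proof}
By scaling we may take $t=1$. The functions $\nabla G_\tau$, $\nabla^2G_\tau$, and
$\partial_\tau\nabla G_\tau$ are bounded in $\norm{\cdot}_{(1)}$ for
$\tau\in[1/2,1]$. The left side is therefore at most $C$ by the triangle
inequality, and at most $C(s+\abs{y})\le C(\sqrt s+\abs{y})$ by the fundamental
theorem of calculus.
\end{proof}

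%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs of main results}\label{sec:proofs}
%%%%%%%%%%%%%%%%%%%%%%%%%
\subsection{Proof of Theorem \ref{th:1}}

Set $v_{-1}\coloneqq0$ and, for $k\ge0$,
\[
v_k(t)\coloneqq
\begin{cases}
\cA_0(t), & 0<t\le1,\\
\cA_{0,k}(t), & t>1,
\end{cases}
\qquad\qquad
g_k\coloneqq f(u)-f(v_{k-1}).
\]
The definition of the profiles reads
$\cA_{0,k}(t)=\cA_0(t)+D[f(v_{k-1})](t)$ for $t>1$ and all $k\ge0$.
Subtracting it from \eqref{I} gives
\begin{equation}\label{eq:id}
u(t)-\cA_{0,k}(t)=\bigl(e^{t\Delta}u_0-\cA_0(t)\bigr)+D[g_k](t),\qquad t>1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:1}]
We prove by induction on $k$, as long as $k\sigma<1/2$, that
\begin{equation}\label{eq:H}
\norm{u(s)-v_{k-1}(s)}_{(s)}\le C(1+s)^{-k\sigma},\qquad s>0.
\end{equation}
For $k=0$ this is \eqref{eq:decay}. Assume it for some $k\geq0$. Then \eqref{eq:N} gives
\begin{equation}\label{eq:g}
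\norm{g_k(s)}_{(s)}\le Cs^{-\frac12-\sigma}(1+s)^{-k\sigma},\qquad s>0.
\end{equation}
In particular, $D[f(v_{k-1})]=D[g_0]-D[g_k]$ converges absolutely by
\eqref{eq:K}, so $\cA_{0,k}$ is well defined. For $t>1$, insert \eqref{eq:L},
\eqref{eq:K}, and \eqref{eq:g} into \eqref{eq:id}:
\begin{equation}\label{eq:main}
\norm{u(t)-\cA_{0,k}(t)}_{(t)}
\le Ct^{-\frac12}+C\int_0^t(t-s)^{-\frac12}s^{-\frac12-\sigma}(1+s)^{-k\sigma}\,ds
\le C\rho_k(t).
\end{equation}
Indeed, the integral over $(t/2,t)$ is at most $Ct^{-(k+1)\sigma}$. Since
$\sigma<1/2$, the integral over $(0,t/2)$ is at most
$Ct^{-1/2}\bigl(1+\int_1^ts^{-1/2-(k+1)\sigma}ds\bigr)$.

Estimate \eqref{eq:main} is the assertion of the theorem. If $(k+1)\sigma<1/2$,
it is also \eqref{eq:H} with $k+1$ in place of $k$ for $s>1$. For $s\le1$, that
bound follows from \eqref{eq:basic}. This closes the induction.
\end{proof}

\subsection{Proofs of Theorems \ref{th:2}, \ref{th:3}, and \ref{th:4}}

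Write $m_k(t)\coloneqq\int_0^t\cM_0(g_k(s))\,ds$ and
\[
J_k(t)\coloneqq\int_{\R^n}\omega_t(0,y)\abs{y}\abs{u_0(y)}\,dy
+\int_0^t\int_{\R^n}\omega_t(s,y)\abs{g_k(s,y)}\,dy\,ds .
\]

\begin{lem}\label{lem:common}
If $k\sigma<1/2$, then for $t>1$,
\[
\norm{u(t)-\cA_{0,k}(t)-(m_k(t)a-b)\cdot\nabla G_t}_{(t)}
\le Ct^{-\frac12}J_k(t)+Ct^{-(k+1)\sigma}.
\]
\end{lem}

\begin{proof}
By \eqref{eq:id} and \eqref{eq:taylor}, the function on the left equals
\[
\int_{\R^n}\!\int_0^1y\cdot\bigl(\nabla G_t-\nabla G_t(\cdot-\theta y)\bigr)u_0(y)\,d\theta\,dy
+\int_0^t\!\int_{\R^n}\bigl(K_{t-s}(\cdot-y)-K_t\bigr)g_k(s,y)\,dy\,ds .
\]
Lemma \ref{lem:shift} bounds the first term, and the part $s\le t/2$ of the
second, by $Ct^{-1/2}J_k(t)$. By \eqref{eq:K}, \eqref{eq:basic}, and
\eqref{eq:g}, the part $s>t/2$ has norm at most
\[
C\int_{t/2}^t\bigl((t-s)^{-\frac12}+t^{-\frac12}\bigr)\norm{g_k(s)}_{(s)}\,ds
\le Ct^{-(k+1)\sigma}.\qedhere
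\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:2}]
We first show that $J_k$ is bounded. As $\omega_t\le1$, only the integral over
$1<s<t$ needs attention. Let $w\coloneqq u-v_{k-1}$ and $z\coloneqq y/\sqrt s$.
By \eqref{eq:main} with $k=0$, and by \eqref{eq:H} with our $k\ge1$,
\[
\abs{u(s,y)}+\abs{w(s,y)}\le Cs^{-\frac n2}\bigl(G_1(z)+s^{-\sigma}\bigr),\qquad s>1.
\]
Hence \eqref{eq:f2} gives
\[
\abs{g_k(s,y)}\le Cs^{-\frac12-\sigma}\bigl(G_1(z)^{p-1}+s^{-(p-1)\sigma}\bigr)\abs{w(s,y)}.
\]
Now $\omega_t(s,y)G_1(z)^{p-1}\le\sqrt{s/t}\,(1+\abs{z})G_1(z)^{p-1}\le C\sqrt{s/t}$.
Using also $\omega_t\le1$, $\norm{w(s)}_1\le Cs^{-k\sigma}$, and $(k+1)\sigma=1/2$, we get
\[
\int_1^t\int_{\R^n}\omega_t\abs{g_k}\,dy\,ds
\le C\int_1^t\Bigl(\sqrt{s/t}+s^{-(p-1)\sigma}\Bigr)\frac{ds}{s}\le C .
\]
Since $\norm{b\cdot\nabla G_t}_{(t)}\le Ct^{-1/2}$, Lemma \ref{lem:common} yields
\begin{equation}\label{eq:crit}
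\norm{u(t)-\cA_{0,k}(t)-m_k(t)K_t}_{(t)}\le Ct^{-\frac12},\qquad t>1.
\end{equation}
The difference between $m_k(t)$ and the coefficient of $K_t$ in
$\widetilde\cA_{0,k+1}(t)$ is
\[
m_k(1)+\int_1^t\cM_0\bigl(f(u(s))-f(\cA_{0,k}(s))\bigr)\,ds .
\]
This is bounded, because the integrand is $O(s^{-1-\sigma}\log(2+s))$ by
\eqref{eq:N} and \eqref{eq:main}. As $\norm{K_t}_{(t)}\le Ct^{-1/2}$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorems \ref{th:3} and \ref{th:4}]
Since $(k+1)\sigma>1/2$, \eqref{eq:g} shows that
$g_k\in L^1((0,+\infty)\times\R^n)$, and $\psi_{0,k}=\int_0^{+\infty}g_k(s)\,ds$.
Thus $m_k(t)a-b\to\beta_k$ as $t\to+\infty$. Moreover $\omega_t\le1$ and
$\omega_t\to0$ pointwise, so $J_k(t)\to0$ by dominated convergence.
Lemma \ref{lem:common} now gives
$\norm{u(t)-\cA_{1,k}(t)}_{(t)}=o(t^{-1/2})$, which is Theorem \ref{th:3}.
Theorem \ref{th:4} follows by the triangle inequality, because
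$t^{\frac n2(1-\frac1q)+\frac12}\norm{\beta_k\cdot\nabla G_t}_q
=\norm{\beta_k\cdot\nabla G_1}_q$, and this vanishes only if $\beta_k=0$.
\end{proof}

\subsection{Proofs of Theorems \ref{th:5} and \ref{th:6}}\label{sec:56}

Let $f$ be homogeneous and $\sigma\le1/4$. For $s>0$ define
\[
R(s)\coloneqq D[f(\cA_0)](s)=f(M)\int_0^sK_{s-\tau}*G_\tau^p\,d\tau,
\qquad
h(s)\coloneqq f'(\cA_0(s))R(s)=f'(M)G_s^{p-1}R(s).
\]
Then $R(s)=\cA_{0,1}(s)-\cA_0(s)$ for $s>1$. If
$g(s)=s^{-1/2-\lambda}\delta_sg(1)$ with $\lambda<1/2$ and
$g(1)\in L^1\cap L^\infty$, the substitution $s=t\theta$ gives
\begin{equation}\label{eq:scale}
D[g](t)=t^{-\lambda}\delta_t\bigl(D[g](1)\bigr),
\end{equation}
and $D[g](1)\in L^1\cap L^\infty$ by \eqref{eq:K}. Applying this to
$g=f(\cA_0)$ with $\lambda=\sigma$, we find
$h(s)=s^{-1/2-2\sigma}\delta_sh(1)$ with $h(1)\in L^1\cap L^\infty$.

The function $G_\tau^p$ is a positive multiple of $G_{\tau/p}$, so
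$K_{s-\tau}*G_\tau^p$ is a positive multiple of $K_{s-\tau+\tau/p}$.
Since $K_r(y)=-\frac{a\cdot y}{2r}G_r(y)$, it follows that
\begin{equation}\label{eq:sign}
h(s,y)=-f(M)f'(M)\,(a\cdot y)\,H(s,y),\qquad
\text{with $H$ positive and even in $y$.}
\end{equation}

\begin{lem}\label{lem:lin}
There is $\varepsilon>0$ such that
$\norm{g_1(s)-h(s)}_{(s)}\le Cs^{-\frac12-2\sigma}(1+s)^{-\varepsilon}$ for all $s>0$.
\end{lem}

\begin{proof}
For $s\le1$, use \eqref{eq:g} and $\norm{h(s)}_{(s)}\le Cs^{-1/2-2\sigma}$.
For $s>1$, write
\[
g_1-h=\bigl[f(u)-f(\cA_0)-f'(\cA_0)(u-\cA_0)\bigr]+f'(\cA_0)(u-\cA_{0,1}).
\]
Let $\gamma\coloneqq\min\{1,p-1\}$. By homogeneity, $f'$ is a linear combination
of $\xi_+^{p-1}$ and $\xi_-^{p-1}$, so
$\abs{f'(\xi)-f'(\eta)}\le C(\abs{\xi}+\abs{\eta})^{p-1-\gamma}\abs{\xi-\eta}^\gamma$.
The bracket is therefore bounded pointwise by
$C(\abs{u}+\abs{\cA_0})^{p-1-\gamma}\abs{u-\cA_0}^{1+\gamma}$.
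By \eqref{eq:basic} and by \eqref{eq:main} with $k=0,1$,
\[
\norm{g_1(s)-h(s)}_{(s)}\le Cs^{-\frac12-\sigma}
\bigl(s^{-(1+\gamma)\sigma}+s^{-2\sigma}\log(2+s)\bigr),
\]
and $\varepsilon=\gamma\sigma/2$ works.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:5}]
Here $2\sigma<1/2$, so \eqref{eq:scale} gives
$D[h](t)=t^{-2\sigma}\delta_t\cR^*_{0,2}$. By \eqref{eq:id}, \eqref{eq:L},
\eqref{eq:K}, and Lemma \ref{lem:lin},
\[
\norm{u(t)-\cA_{0,1}(t)-t^{-2\sigma}\delta_t\cR^*_{0,2}}_{(t)}
\le Ct^{-\frac12}+Ct^{-2\sigma}\int_0^1
\frac{(1+t\theta)^{-\varepsilon}}{(1-\theta)^{\frac12}\theta^{\frac12+2\sigma}}\,d\theta .
\]
The right side is $o(t^{-2\sigma})$ by dominated convergence, which proves the
formula for the limit. The function $\cR^*_{0,2}=\int_0^1K_{1-s}*h(s)\,ds$ is
continuous, because the integrands are continuous and their sup norms are
integrable in $s$ by \eqref{eq:K}. By \eqref{eq:sign},
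\[
\cR^*_{0,2}(0)=-f(M)f'(M)\int_0^1\int_{\R^n}
\frac{(a\cdot y)^2}{2(1-s)}\,G_{1-s}(y)H(s,y)\,dy\,ds .
\]
The integral is positive since $a\ne0$. Hence $\norm{\cR^*_{0,2}}_q>0$ whenever
$f(M)f'(M)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:6}]
By \eqref{eq:sign}, $h(s)$ is odd, so $\cM_0(g_1(s))=\cM_0(g_1(s)-h(s))$.
As $\sigma=1/4$, Lemma \ref{lem:lin} shows that this is $O(s^{-1-\varepsilon})$
for $s>1$. Thus $m_1(t)$ is bounded for $t>1$, and \eqref{eq:crit} with $k=1$
gives the theorem.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
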